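\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Rm}{\mathrm{Riem}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title{Regular black holes with sub-Planckian tidal forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct regular black holes with a Minkowski core in which the full Riemann tensor, and each of its covariant derivatives, is bounded independently of mass and spin in the frame of every observer who falls from infinity with a given energy. This is strictly stronger than a bound on the Kretschmann scalar: in the Bardeen, Hayward and Frolov black holes and in their Minkowski-core counterparts, tidal forces grow at least as $M^{4/3}$. For the potential $-(M/r)e^{-\alpha_0M^x/r^n}$ of Ling and Wu, the stronger bound holds if and only if $x\geq 3n/5$, which replaces $x\geq n/3$. It can be combined with an exact Kerr-Newman exterior and an inner horizon of zero surface gravity. For static metrics with $g_{tt}g_{rr}=-1$, a Schwarzschild exterior and a mass function not exceeding $M$, we also find the optimal black hole. At large mass, sub-Planckian tidal forces require a modified region of radius at least $(192M^3l_p^2)^{1/5}$ and an inner horizon of radius at least $5^{-1/2}192^{3/10}(M^2l_p^3)^{1/5}$, and one smooth family attains both bounds.
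\end{abstract}
\maketitle

\section{Introduction}

Quantum gravity is expected to replace the singularity of a black hole by a region of finite curvature. A classical metric can describe this region only if the curvature stays below the Planck scale however heavy the black hole is. This is Markov's limiting curvature principle \cite{Markov}, and it is usually imposed on scalar invariants. In that form it holds for the Bardeen, Hayward and Frolov black holes with a de Sitter core of size $M^{1/3}$ \cite{Bardeen,Hayward,Frolov}, and for vacuum solutions of suitable quasi-topological theories \cite{BCH,BHMV}.

Black holes with a Minkowski core are obtained by suppressing the potential exponentially \cite{LLS,SV}, and they have rotating versions \cite{Ghosh,SV2,LW2}. In the early models the maximal curvature grows with the mass. Ling and Wu \cite{LW} cured this with the potential
\begin{equation}\label{LWpot}
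\psi=-\frac{M}{r}\,e^{-\alpha_0M^x/r^n},\qquad n>x\geq0,\quad n\geq1,
\end{equation}
whose Kretschmann scalar $K$ can be made sub-Planckian for all masses when $x\geq n/3$. The strongest later result in this direction that we know of is due to Feng, Liu, Ling and Jiang \cite{FLLJ}. Their static black hole has a Minkowski core, a sub-Planckian $K$, and a degenerate inner horizon of the kind proposed against mass inflation in \cite{CDLPV,FLMV}. They do not consider derivatives of the curvature.

Scalar invariants, however, do not control the curvature acting on a falling body. Horowitz and Ross showed this for certain charged black holes \cite{HR}, and the tidal tensor is known to depend on the angular momentum of the body \cite{Marck,VS}. For regular black holes, tidal forces have been computed along radial geodesics (see \cite{MSL,IQ} for recent examples), and their finiteness has been studied at a fixed mass \cite{Maeda,finite}. Drobczyk \cite{Drobczyk} takes a bound on the tidal eigenvalues as a hypothesis and derives its consequences. We are not aware of a black hole for which a mass-independent bound has been established for all infalling observers of a given energy.

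We have three aims. The first is to show that the explicit examples of \cite{LW}, the model of \cite{FLLJ}, and the Bardeen, Hayward and Frolov black holes all violate such a bound by a power of $M$. The second is to construct black holes that satisfy it, at every derivative order and with rotation and charge. The third is to determine how small the core of such a black hole can be.

Section II collects the formulas that we need. Section III gives the obstruction and an explicit static black hole that avoids it. Section IV proves the general bound and the threshold $x\geq3n/5$. Section V adds charge and a degenerate inner horizon, and Section VI finds the optimal constants. Section VII offers a heuristic reading of the new exponent. We set $G=l_p=1$.

\section{The general setup for regular black holes and infalling observers}

We consider the G\"urses-G\"ursey metric \cite{GG} with mass function $m(r)$,
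\begin{equation}\label{metric}
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\varphi)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2
+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)d\varphi-a\,dt\right]^2,
\end{equation}
where $y=a\cos\theta$, $\Sigma=r^2+y^2$, $\Delta=r^2+a^2-2rm$, $m(\infty)=M$ and $0\leq a\leq M$. For $a=0$ it is the static metric with $-g_{tt}=g^{rr}=F=1+2\psi$ and $\psi=-m/r$. Horizons are crossed in ingoing or outgoing Kerr-Schild charts, as for the Kerr metric.

An \emph{infalling observer} is a timelike geodesic that comes from $r=\infty$. We denote its four-velocity by $u$, and its energy and axial angular momentum per unit mass by $E\geq1$ and $L$. For a tensor $A$, let $|A|_u^2$ be the sum of the squares of its components in an orthonormal frame with $e_0=u$. This does not depend on the spatial triad, so it bounds the components in a parallelly propagated frame. We define
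\begin{equation}
\cT=\sup\left\{|\lambda|:\ \lambda\text{ is an eigenvalue of }R_{acbd}u^cu^d\right\},
\end{equation}
where the supremum runs over the worldlines of all infalling observers with $E=1$. These are the observers who start at rest at infinity. We call the tidal forces sub-Planckian if $\cT\leq1$. The energy has to be fixed, since a large enough boost produces large tidal forces even outside a Schwarzschild black hole.

The metric (\ref{metric}) singles out two orthogonal planes, with unit area forms
\begin{equation}
\omega^1=(dt-a\sin^2\theta\,d\varphi)\wedge dr,\qquad
\omega^2=\sin\theta\,d\theta\wedge\left[(r^2+a^2)d\varphi-a\,dt\right].
\end{equation}
In a null tetrad adapted to them, the only nonzero curvature scalars are \cite{TF}
\begin{equation}\label{NP}
\begin{aligned}
\Psi_2&=-\frac{m}{\bar\zeta^3}+\frac{(r+\zeta)m'}{3\zeta\bar\zeta^2}-\frac{rm''}{6\Sigma},\qquad \zeta=r+iy,\\
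\Phi_{11}&=\frac{2(r^2-y^2)m'-r\Sigma m''}{4\Sigma^2},\qquad
\mathcal R=\frac{4m'+2rm''}{\Sigma}.
\end{aligned}
\end{equation}
At $y=0$ they do not depend on $a$. On the equatorial plane the Riemann tensor therefore has its static form,
\begin{equation}\label{Riem}
R_{abcd}=-B\,(g_{ac}g_{bd}-g_{ad}g_{bc})+r^2S\,\omega^1_{ab}\omega^1_{cd}+r^2D\,\omega^2_{ab}\omega^2_{cd},
\end{equation}
where
\begin{equation}\label{CDBS}
C=\frac{2m}{r^3},\qquad D=-\frac{C'}{2r},\qquad B=r^2D-C=\frac{F'}{2r},\qquad S=\frac{(r^4D)'}{r^3}.
\end{equation}

Along an equatorial geodesic put $J=L-aE$. The vectors $\omega^1_{ab}u^b$ and $\omega^2_{ab}u^b$ are orthogonal, with squared lengths $1+J^2/r^2$ and $J^2/r^2$. The tidal eigenvalues are thus (compare \cite{Marck,VS})
\begin{equation}\label{lam}
\lambda_1=B+(r^2+J^2)S,\qquad \lambda_2=B+J^2D,\qquad \lambda_3=B.
\end{equation}
For $E=1$ the radial equation of motion reads
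\begin{equation}\label{V}
V\equiv\dot r^2+\frac{L^2}{r^2}=\frac{2m\,(r^2+J^2)}{r^3},
\qquad\text{and hence}\qquad \lambda_2=-\frac{dV}{d(r^2)}.
\end{equation}

In the static case every geodesic is equatorial after a rotation, and $\dot r^2=E^2-F(1+L^2/r^2)$. If $m\leq M$, then $F\geq1/2$ for $r\geq4M$, and so $1+L^2/r^2\leq2E^2$ there. An infalling observer at a smaller radius has crossed $r=4M$. Therefore
\begin{equation}\label{Lbound}
r^2+L^2\leq2E^2r^2\quad(r\geq4M),\qquad L^2\leq16M^2(2E^2-1)\quad(r\leq4M).
\end{equation}

\section{The regular black hole with sub-Planckian tidal forces}

In this section we explain why the earlier models fail, and then give an explicit black hole that does not. The reason for the failure is that a captured observer may carry $L\sim M$, which multiplies the curvature $M/r^3$ by $L^2/r^2$. The following bound makes this precise and assumes nothing about the core.

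\medskip\noindent\textbf{Result 1.} \emph{If $M/2\leq m(r)\leq M$ for all $r\geq R$, then for every spin}
\begin{equation}\label{lower}
\cT\geq\frac{M^3}{4R^5}.
\end{equation}

To see this, take the equatorial observer with $E=1$ and $L=-M$, so that $|J|\geq M$. For $r\geq R$, Eq.~(\ref{V}) gives $r^3\dot r^2\geq M(r^2+M^2)-rM^2>0$. The observer therefore reaches $r=R$. Moreover,
\begin{equation}
V(R)-V(2R)\geq\left(\frac MR+\frac{MJ^2}{R^3}\right)-\left(\frac MR+\frac{MJ^2}{4R^3}\right)=\frac{3MJ^2}{4R^3}.
\end{equation}
The mean value theorem in the variable $r^2$ gives a point with $\lambda_2\geq MJ^2/(4R^5)$, which proves (\ref{lower}).

The obstruction is not special to the ansatz (\ref{metric}). Consider any spherically symmetric spacetime with areal radius $r$, possibly time dependent, and a timelike geodesic in the plane $\theta=\pi/2$. By reflection symmetry the unit normal $e_\theta$ is parallel along the geodesic and is a tidal eigenvector, with eigenvalue $\lambda_2$. The rotational Killing fields give the Jacobi fields $r\cos\varphi\,e_\theta$ and $r\sin\varphi\,e_\theta$. Thus $Z=re^{i\varphi}$ obeys $\ddot Z=-\lambda_2Z$, and $V=|\dot Z|^2$ again satisfies $dV=-\lambda_2\,d(r^2)$. Suppose that the observer falls monotonically from $2R$ to $R\leq|L|/2$, and that at these two radii $V$ is within a factor of two of its Schwarzschild value $2M(r^2+L^2)/r^3$. Then $V(R)-V(2R)\geq ML^2/(4R^3)$, and $\lambda_2\geq ML^2/(12R^5)$ somewhere. A redshift factor or a bounce that takes effect only at $r\ll M^{3/5}$ therefore cannot help.

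We now apply these formulas at large mass.
\begin{itemize}
\item The Bardeen, Hayward and Frolov black holes, in the parametrization of \cite{LW}, have $R\propto M^{1/3}$. So do the examples $(x,n)=(2/3,2)$ and $(1,3)$ of (\ref{LWpot}). In all of them $\cT$ grows at least as $M^{4/3}$.
\item The remaining example of \cite{LW}, $(x,n)=(1,2)$, has $R\propto M^{1/2}$. Here $\cT$ grows at least as $M^{1/2}$, although the maximum of $K$ tends to zero.
\item The metric of \cite{FLLJ} has $F\leq1-2M/r$ for $r\geq2M$ and $F<0$ for $r_-<r<2M$. Every observer with $E=1$ and $|L|<4M$ therefore reaches the inner horizon $r_-$. There $F=F'=0$, so $B=0$ and $D=r_-^{-4}$. Hence $\cT\geq16M^2/r_-^4$, where $r_-$ is a fixed length.
\end{itemize}

Eq.~(\ref{lower}) suggests the choice $x=3$, $n=5$, that is,
\begin{equation}\label{example}
\psi=-\frac Mr\,e^{-z},\qquad z=\frac{\alpha_0M^3}{r^5}.
\end{equation}
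Solving $F=0$ with the Lambert function, we find the outer horizon and the Hawking temperature,
\begin{equation}
r_h=2Me^{W_0/5},\qquad T_H=\frac{1+W_0}{4\pi r_h},\qquad W_0=W_0\!\left(-\frac{5\alpha_0}{32M^2}\right).
\end{equation}
A horizon exists for $M^2\geq5e\alpha_0/32$, and $T_H$ vanishes at the minimal mass, as in \cite{LW}. Outside the horizon the relative correction to $\psi$ is $O(\alpha_0/M^2)$, the same order as in the Hayward metric.

For this potential Eq.~(\ref{CDBS}) gives
\begin{equation}
\left(\frac{B}{r^2},\ D,\ S\right)=\frac{e^{-z}}{\alpha_0M^2}\left(z-5z^2,\ \ 3z-5z^2,\ \ -3z+45z^2-25z^3\right).
\end{equation}
We bound the positive and negative terms separately by $z^pe^{-z}\leq(p/e)^p$. The three moduli are then less than $3$, $3$ and $35$ in units of $1/(\alpha_0M^2)$. In any orthonormal frame with $e_0=u$, the components of $\omega^1$ and $\omega^2$ are at most $(1+L^2/r^2)^{1/2}$ in modulus. By (\ref{Riem}), each component of the Riemann tensor is then at most $|B|+(r^2+L^2)(|S|+|D|)$.

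For $r\leq4M$, Eq.~(\ref{Lbound}) gives $r^2+L^2\leq32M^2E^2$, so this expression is at most $(16\cdot3+32\cdot38)E^2/\alpha_0$. For $r\geq4M$ the existence of a horizon gives $z<1/100$. Then $|B|\leq M/r^3$ and $r^2|D|,r^2|S|\leq3M/r^3$, and the expression is at most $13E^2M/r^3<E^2/\alpha_0$. Altogether,
\begin{equation}\label{explicit}
|R_{\hat a\hat b\hat c\hat d}|\leq\frac{1264\,E^2}{\alpha_0}
\end{equation}
for every infalling observer and every black hole mass. For instance, $\alpha_0=1300$ makes all components sub-Planckian at $E=1$, and gives a minimal mass of about $23.5$ Planck masses. Table~\ref{tab} compares the models.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lcc}
Model & $K_{\max}$ & $\cT$\\ \hline
Bardeen, Hayward, Frolov & $M^0$ & $\gtrsim M^{4/3}$\\
$(x,n)=(2/3,2)$ or $(1,3)$ \cite{LW} & $M^0$ & $M^{4/3}$\\
$(x,n)=(1,2)$ \cite{LW} & $M^{-1}$ & $M^{1/2}$\\
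Inner-extremal model \cite{FLLJ} & $M^0$ & $\gtrsim M^2$\\
$(x,n)=(3,5)$, Eq.~(\ref{example}) & $M^{-8/5}$ & $M^0$\\
\end{tabular}
\end{ruledtabular}
\caption{\label{tab}Large-mass behavior of static models with all other parameters fixed. The entries for $\cT$ without the sign $\gtrsim$ are two-sided, by Eq.~(\ref{twosided}).}
\end{table}

\section{The rotating regular black hole with general exponential form}

In this section we extend the bound to all spins, to orbits of any inclination, and to all derivatives of the curvature. We call a family of mass functions \emph{admissible}, with core radius $r_c\leq2M$, if each $m$ is smooth and nonnegative on $r>0$ and
\begin{equation}\label{adm}
|r^im^{(i)}(r)|\leq c_{i,N}\,M\min\{1,(r/r_c)^N\}\qquad\text{for all integers }i,N\geq0,
\end{equation}
with constants common to the whole family. Below, $c$ and $c_j$ denote constants that depend only on the $c_{i,N}$ and on the derivative order $j$.

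\medskip\noindent\textbf{Result 2.} \emph{For an admissible family the metric (\ref{metric}) extends smoothly to $r=0$, where it is flat to infinite order. For all $0\leq a\leq M$, every infalling observer and every $j\geq0$,}
\begin{equation}\label{main}
|\nabla^j\Rm|_u\leq c_j\,E^{2j+2}\left(\frac{M^3}{r_c^5}\right)^{1+j/2}
\end{equation}
\emph{along the whole worldline.}
\medskip

The idea is to express every derivative of the curvature through a few tensors whose size in the frame of the observer is fixed by conservation laws. The use of the Killing-Yano tensor to study tidal forces goes back to Marck \cite{Marck}.

\medskip\noindent\emph{A closed system of identities.} Let $\xi=\partial_t$ and $\Phi=2mr/\Sigma$, and define
\begin{equation}
h=r\omega^1+y\omega^2,\qquad k=*h=r\omega^2-y\omega^1.
\end{equation}
For an arbitrary function $\Delta(r)$, the form $h$ is the closed conformal Killing-Yano tensor of (\ref{metric}) \cite{FKK}. This means that
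\begin{equation}\label{CKY}
\nabla_ch_{ab}=g_{ca}\xi_b-g_{cb}\xi_a,\qquad \nabla_ck_{ab}=\epsilon_{abcd}\,\xi^d.
\end{equation}
We also need the exterior derivative of $\xi_adx^a=-dt+\Phi\,(dt-a\sin^2\theta\,d\varphi)$ and the contractions of $\omega^1,\omega^2$ with $\xi$. They give
\begin{equation}\label{closed}
2\nabla_a\xi_b=-\partial_r\Phi\;\omega^1_{ab}+\partial_y\Phi\;\omega^2_{ab},\qquad
\nabla_ar=-\omega^1_{ab}\xi^b,\qquad \nabla_ay=\omega^2_{ab}\xi^b.
\end{equation}
The system closes because
\begin{equation}\label{omega}
\omega^1=\frac{rh-yk}{\Sigma},\qquad \omega^2=\frac{yh+rk}{\Sigma}.
\end{equation}

\medskip\noindent\emph{Smoothness.} In Cartesian Kerr-Schild coordinates $X^\mu$ on $\mathbb R^4$ the metric is $\eta_{\mu\nu}+\Phi\,l_\mu l_\nu$, where $l$ is the null covector of the Kerr solution and does not depend on $m$ \cite{GG}. At each time the set $r=0$ is a closed disk, or a point if $a=0$. For fixed parameters and on bounded sets, every coordinate derivative of $r$, $1/\Sigma$ and $l$ is bounded by a power of $1/r$. By (\ref{adm}), all derivatives of $\Phi\,l_\mu l_\nu$ then tend to zero as $r\to0$. This proves the first assertion.

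In these coordinates $h$ does not depend on $m$ either, and equals its flat-space value $dX^0\wedge X_idX^i+a\,dX^1\wedge dX^2$. Thus $h$ and $k$ are smooth, and (\ref{CKY}) holds on the disk by continuity. The conservation laws below therefore survive a passage through the disk, and it suffices to prove (\ref{main}) for $r>0$.

\medskip\noindent\emph{The sizes of $\xi$, $h$ and $k$.} Since $g(\xi,u)=-E$ and $g(\xi,\xi)=-1+\Phi$, we have $|\xi|_u^2=2E^2-1+\Phi$. By (\ref{CKY}), the vector $b_a=k_{ab}u^b$ is parallel along the geodesic. Its squared length $\cK$, which is Carter's constant, is conserved. Splitting $k$ into its electric and magnetic parts and using $k_{ab}k^{ab}=2(r^2-y^2)$, we get
\begin{equation}\label{knorm}
|h|_u^2=|k|_u^2=4\cK+2(r^2-y^2).
\end{equation}
This is an algebraic identity, valid for any unit timelike vector.

To bound $\cK$, note that an observer who is now at radius $r$ has passed through $r_1=\max\{r,4c_{0,0}M\}$. At that point $\Phi\leq1/2$. The unit vector $U=\xi/\sqrt{1-\Phi}$ is then timelike, and $|u|_U^2=2g(u,U)^2-1\leq4E^2$. By (\ref{closed}), $k_{ab}\xi^b=r\nabla_ay+y\nabla_ar$. Since $m\geq0$, its squared length is
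\begin{equation}
\frac{r^2(a^2-y^2)+y^2\Delta}{\Sigma}\leq a^2.
\end{equation}
Applying (\ref{knorm}) to $U$ gives $|k|_U^2\leq8a^2+2r_1^2$. Hence $\cK\leq|k|_U^2|u|_U^2\leq8E^2(r_1^2+4M^2)$. We conclude that
\begin{equation}\label{HX}
|h|_u=|k|_u\leq cH,\qquad|\xi|_u\leq c\,\Xi,\qquad H\equiv E(r+M),\qquad \Xi\equiv E\sqrt{1+M/r}.
\end{equation}
Because $E\geq1$, we have $H\geq r$ and $\Xi^2\geq M/r$.

\medskip\noindent\emph{Induction on $j$.} Fix $N\geq5+5j/2$ and put $\mu=M\min\{1,(r/r_c)^N\}$. We say that $f(r,y)$ has weight $w(r)$ if $|\partial_r^i\partial_y^lf|\leq c\,w\,r^{-i-l}$ for all $i,l\geq0$, where the constant may also depend on $i$ and $l$. Weights multiply under products. A homogeneous rational function of degree $-d\leq0$, whose denominator is a power of $\Sigma$, has weight $r^{-d}$. By (\ref{adm}), the scalars (\ref{NP}) therefore have weight $\mu/r^3$, while $\partial_r\Phi$ and $\partial_y\Phi$ have weight $M/r^2$. The coefficients in (\ref{omega}) have weight $1/r$.

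We claim that, for each $i\leq j$, the tensor $\nabla^i\Rm$ is a sum of terms $fP$, whose number depends only on $i$. Here $P$ is a product, with contractions, of metrics, volume forms, $p$ factors $h$ or $k$, and $q$ factors $\xi$. The function $f$ has a weight $w$ such that
\begin{equation}\label{ind}
w\,H^p\,\Xi^q\leq\frac{\mu H^2}{r^5}\left(\frac{H\Xi}{r^2}\right)^i.
\end{equation}

Consider $i=0$. Since only the scalars (\ref{NP}) are nonzero, the Riemann tensor is a combination of $gg$, $\epsilon$ and terms quadratic in $\omega^1,\omega^2$, with coefficients linear in the real and imaginary parts of these scalars. By (\ref{omega}), each term has $q=0$, and either $p=0$, $w=\mu/r^3$ or $p=2$, $w=\mu/r^5$. Both cases satisfy (\ref{ind}).

Now differentiate a term $fP$. There are three possibilities.
\begin{itemize}
\item The derivative acts on $f$. By (\ref{closed}) and (\ref{omega}), $(w,p,q)$ becomes $(w/r^2,\,p+1,\,q+1)$. The left side of (\ref{ind}) is multiplied by $H\Xi/r^2$.
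\item It acts on $h$ or $k$. By (\ref{CKY}), $(w,p,q)$ becomes $(w,\,p-1,\,q+1)$. The factor is $\Xi/H\leq H\Xi/r^2$.
\item It acts on $\xi$. By (\ref{closed}) and (\ref{omega}), $(w,p,q)$ becomes $(wM/r^3,\,p+1,\,q-1)$. The factor is $MH/(r^3\Xi)\leq H\Xi/r^2$.
\end{itemize}
This proves the claim. Together with (\ref{HX}) it gives
\begin{equation}
|\nabla^j\Rm|_u\leq c\,E^{2j+2}\,\frac{\mu\,(r+M)^2}{r^5}\left(\frac{(r+M)^3}{r^5}\right)^{j/2}.
\end{equation}
For $r\leq2M$ the right side is at most $cE^{2j+2}\min\{1,(r/r_c)^N\}(M^3/r^5)^{1+j/2}$. By our choice of $N$ this is largest at $r=r_c$. For $r\geq2M$ the right side is at most $cE^{2j+2}M^{-2-j}$, and $M^{-2}\leq32M^3/r_c^5$. This completes the proof of (\ref{main}).

\medskip
Result 2 contains the usual limiting curvature condition. At every point with $r>0$, the unit covector $-dt-\sqrt{2mr(r^2+a^2)}\,dr/\Delta$ of Doran \cite{Doran}, which is regular in the ingoing chart, has $E=1$ and $\cK=a^2$. It therefore satisfies (\ref{HX}), and this was the only property of $u$ used in the induction. Thus every polynomial invariant, with or without derivatives, is bounded throughout the spacetime in terms of $M^3/r_c^5$ alone.

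We return to the potential (\ref{LWpot}), for which $m=Me^{-(r_c/r)^n}$ with $r_c=(\alpha_0M^x)^{1/n}$. Condition (\ref{adm}) holds with constants that depend only on $n$. At a horizon $2M\geq re^{(r_c/r)^n}\geq(ne)^{1/n}r_c$, so every black hole in this family has $r_c\leq2M$. Result 1 applies with $R=r_c/(\ln2)^{1/n}$. Combining the two results, we obtain for every spin
\begin{equation}\label{twosided}
\frac{(\ln2)^{5/n}}{4}\;\alpha_0^{-5/n}M^{3-5x/n}\ \leq\ \cT\ \leq\ c_0\,\alpha_0^{-5/n}M^{3-5x/n}.
\end{equation}

If $x<3n/5$, the tidal forces are unbounded in $M$ for every $\alpha_0$. If $x\geq3n/5$, then $M^3/r_c^5$ does not increase with $M$, and $r_c\leq2M$ gives the lower bound $M^{n-x}\geq\alpha_0/2^n$. So $M^3/r_c^5$ is bounded, and it is at most $\alpha_0^{-5/n}$ when $\alpha_0\geq2^n$. We conclude that \emph{the curvature measured by infalling observers of a given energy is bounded uniformly in mass and spin if and only if}
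\begin{equation}
n>x\geq\frac{3n}{5}.
\end{equation}
\emph{In this range each covariant derivative is uniformly bounded as well.} For any given $j_0$, one sufficiently large $\alpha_0$ makes all orders $j\leq j_0$ sub-Planckian at $E=1$.

\section{The regular black hole corresponding to Kerr-Newman black hole outside the horizon}

In this section we show that the bound is compatible with charge, with an unmodified exterior, and with the degenerate inner horizon of \cite{CDLPV,FLMV,FLLJ}. The observers remain uncharged.

\medskip\noindent\textbf{Result 3.} \emph{Fix $0<\sigma\leq1$ and an integer $j_0$. There is an $\alpha_0$ such that every Kerr-Newman exterior with $M^2\geq32\alpha_0$ and $a^2+Q^2\leq(1-\sigma^2)M^2$ has a smooth interior with the following properties. The core is exactly flat. There is a single inner horizon, and its surface gravity vanishes. Every infalling observer finds $|\nabla^j\Rm|_u\leq E^{2j+2}$ for all $j\leq j_0$.}
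\medskip

Let $\chi(s)$ be a smooth nondecreasing function, equal to $0$ for $s\leq1$ and to $1$ for $s\geq2$, such that $\ln\chi$ is finite and concave in $\ln s$ for $s>1$. For example, let $\chi(e^t)$ be the normalized primitive of $\exp[-1/t-1/(\ln2-t)]$ on $0<t<\ln2$; a primitive of this kind inherits log-concavity from its integrand. Put $r_c=(\alpha_0M^3)^{1/5}$, so that $r_c\leq M/2$, and define
\begin{equation}
m_0(r)=\left(M-\frac{Q^2}{2r}\right)\chi\!\left(\frac r{r_c}\right)\chi\!\left(\frac{2Mr}{Q^2}\right).
\end{equation}
The last factor is omitted when $Q=0$. Then $0\leq m_0\leq M$, the metric is flat for $r\leq r_c$, and it is Kerr-Newman for $r\geq M$. The functions $\chi(s)$ and $(1-1/s)\chi(s)$ stay bounded under any power of $s\,d/ds$. Hence $m_0$ is admissible, with constants independent of $M$, $Q$ and $\alpha_0$.

Let $\Delta_0=r^2+a^2-2rm_0$. Its positive zeros are the zeros of $\ln(r+a^2/r)-\ln(2m_0)$ on the interval where $m_0>0$. This function is convex in $\ln r$ and tends to $+\infty$ at both ends. It is negative at $r=M$, because $\Delta_0(M)=a^2+Q^2-M^2<0$. It therefore has exactly two zeros, both simple. They are the Kerr-Newman horizon $r_+\geq(1+\sigma)M$ and an inner horizon with $r_c<r_-<M$.

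Next choose a smooth function $0\leq\beta(s)\leq1$ supported in $[(1+\sigma)^{-1},1+\sigma]$, with $\beta=1$ only at $s=1$ and $\beta''(1)<0$. With $s=r/r_-$, set
\begin{equation}
m=(1-\beta)\,m_0+\beta\,\frac{r^2+a^2}{2r},\qquad\text{so that}\qquad \Delta=(1-\beta)\,\Delta_0 .
\end{equation}
The zero at $r_-$ is now triple, and no new zero appears. The surface gravity $\Delta'(r_-)/[2(r_-^2+a^2)]$ vanishes. The metric is unchanged for $r\geq r_+$, and it is flat for $r\leq r_c/2$.

It remains to check that $m$ is admissible. It is nonnegative, and
\begin{equation}
\frac{r^2+a^2}{2r}=\frac{r_-}{2}\,s+\frac{a^2}{2r_-}\,\frac1s,
\end{equation}
where the two coefficients add up to $m_0(r_-)\leq M$. So $|r^im^{(i)}|/M$ is bounded by a constant that depends only on $i$ and $\sigma$. Since $m=0$ for $r\leq r_c/2$, condition (\ref{adm}) follows. Finally $M^3/r_c^5=1/\alpha_0$, and Result 3 follows from (\ref{main}) when $\alpha_0$ is large.

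If the degenerate inner horizon is not required, the function $m_0$ itself gives the curvature bound on the whole range $a^2+Q^2\leq M^2$.

\section{The regular black hole with the smallest core}

Results 1 and 2 fix the exponent $3/5$. In this section we find the best constants in the static case. Let $m\leq M$ be of class $C^2$ on $r>0$, with $m=M$ for $r\geq r_S$, where $r_S<2M$. Suppose that $F$ has a zero below $2M$, as it must if the center is regular, and let $r_-$ be the largest one. Define
\begin{equation}
R=(192M^3)^{1/5}\simeq2.86\,M^{3/5},\qquad \rho=\sqrt{\frac{R^3}{5M}}\simeq2.17\,M^{2/5},\qquad \varepsilon=\frac{R}{4M}.
\end{equation}
The parameter $\varepsilon$ tends to zero as $M^{-2/5}$.

\medskip\noindent\textbf{Result 4.} \emph{If $\cT\leq1$, then as $M\to\infty$}
\begin{equation}\label{opt}
r_S\geq\left[1-O(\varepsilon)\right]R,\qquad r_-\geq\left[1-O(\varepsilon)\right]\rho,
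\end{equation}
\emph{with absolute constants in the error terms. Conversely, for every large $M$ there is a smooth black hole in this class with an exactly flat core, $m'\geq0$, $\cT\leq1$, $r_S=[1+O(\varepsilon)]R$ and $r_-=[1+O(\varepsilon)]\rho$.}
\medskip

Write $L_0=4M$. We will use the relations
\begin{equation}
R^5=12ML_0^2,\qquad \frac{M}{R^3}=\frac{\varepsilon^2}{12},\qquad \frac1{\rho^2}=\frac{5\varepsilon^2}{12},\qquad \frac{\rho^2}{R^2}=\frac{4\varepsilon}{5}.
\end{equation}

\medskip\noindent\emph{The lower bounds.} Take $M$ so large that $\rho<R<2M$. We may assume $r_-<R$, since otherwise both bounds are trivial. Every observer with $E=1$ and $|L|<L_0$ crosses the Schwarzschild horizon, and then reaches $r_-$ because $F<0$ on the way. Letting $L\to L_0$, we find that $|\lambda_i|\leq1$ on $[r_-,R]$, with $J=L_0$ in (\ref{lam}).

From $\lambda_2-\lambda_3=L_0^2D$ we get $|D|\leq2/L_0^2$. Using $C(R)\leq2M/R^3$, we obtain on $[r_-,R]$
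\begin{equation}
-B=C(R)+\int_r^R2sD(s)\,ds-r^2D\leq\frac{\varepsilon^2}{6}+2\varepsilon^2\leq3\varepsilon^2.
\end{equation}
The condition $\lambda_1\leq1$ now gives $S\leq(1+3\varepsilon^2)/L_0^2$. Integrating $(r^4D)'=r^3S$, we arrive at
\begin{equation}\label{key}
D(r)\leq\frac{1+3\varepsilon^2}{4L_0^2}+\frac{s^4}{r^4}\,D(s),\qquad r_-\leq s\leq r\leq R.
\end{equation}

For the inner horizon we use $r_-^{-2}=C(r_-)=C(R)+\int_{r_-}^R2rD\,dr$. Inserting (\ref{key}) with $s=r_-$ gives
\begin{equation}
\frac1{r_-^2}\leq\frac{\varepsilon^2}{6}+\frac{\varepsilon^2(1+3\varepsilon^2)}{4}+\frac{2r_-^2}{L_0^2},
\qquad\text{that is,}\qquad
\frac{\rho^2}{r_-^2}\leq1+\frac95\,\varepsilon^2+\frac{24}{5}\,\frac{r_-^2}{R^2}.
\end{equation}
Either $r_-\geq\rho$, or the last term is $O(\varepsilon)$. This proves the second bound in (\ref{opt}).

For the first bound assume $r_S<R$, and note that $D(r_S)=3M/r_S^5=R^5/(4L_0^2r_S^5)$. If $D(s)\leq0$ for some $s\in[r_-,r_S]$, then (\ref{key}) gives $R^5/r_S^5\leq1+3\varepsilon^2$. Otherwise $C$ decreases on this interval, so that $r_-^{-2}\geq2M/r_S^3$ and $(r_-/r_S)^4\leq4\varepsilon^2$. In that case (\ref{key}) with $s=r_-$ gives $R^5/r_S^5\leq1+35\varepsilon^2$. The first bound follows in both cases.

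\medskip\noindent\emph{A black hole that attains them.} Eq.~(\ref{key}) suggests taking $D$ constant in the core. We therefore put
\begin{equation}\label{Tolman}
m_b(r)=\frac M2\left(\frac{5r^3}{b^3}-\frac{3r^5}{b^5}\right)\quad(r\leq b),\qquad m_b(r)=M\quad(r\geq b).
\end{equation}
The density is proportional to $1-r^2/b^2$, which is the profile of Tolman's solution VII \cite{Tolman}. Tolman-type cores have been used for regular black holes before \cite{TolmanBH}. What we add is the scale $b$ and the extremal property.

The function $m_b$ is nondecreasing and has a Lipschitz derivative. For $r<b$ it gives
\begin{equation}
D=\frac{3M}{b^5},\qquad S=\frac{12M}{b^5},\qquad B=\frac{6Mr^2}{b^5}-\frac{5M}{b^3},
\end{equation}
and for $r>b$ it gives $D=-S=3M/r^5$ and $B=M/r^3$. Let $\bar m$ be the average of $m_b$ over $b$, with a smooth probability density supported in $[(1+\varepsilon)R,(1+2\varepsilon)R]$. This is a convolution in $\ln r$, so $\bar m$ is smooth. Since $B$, $D$ and $S$ are linear in the mass function, for $\bar m$ they satisfy
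\begin{equation}\label{avg}
|B|\leq\frac{5\varepsilon^2}{12},\qquad |D|,\,|S|\leq\frac{1}{(1+\varepsilon)^5L_0^2}.
\end{equation}
Our mass function is $m=\chi(4r/\rho)\,\bar m$. It is nondecreasing, vanishes for $r\leq\rho/4$, equals $\bar m$ for $r\geq\rho/2$, and equals $M$ for $r\geq(1+2\varepsilon)R$.

We first locate the horizons. For $r\leq R$ we have $1-2\bar m/r=1-p_1r^2+p_2r^4$, where $[1-O(\varepsilon)]\rho^{-2}\leq p_1\leq\rho^{-2}$ and $0<p_2\leq p_1/R^2$. For large $M$ we also have $2\bar m(R)>M>2R$, so $F<0$ on $[R,2M)$. The quadratic in $r^2$ thus has exactly one zero below $R$. Since $p_2/p_1^2=O(\varepsilon)$, it lies at $r_-=[1+O(\varepsilon)]\rho$. The cutoff creates no further zero, because $F\geq3/4$ for $r\leq\rho/2$.

We check the tidal forces at $E=1$ in three regions.
\begin{itemize}
\item For $r\leq\rho/2$, the inequality $F\geq3/4$ implies $1+L^2/r^2\leq4/3$. The functions $B$, $r^2D$ and $r^2S$ are $O(\rho^{-2})$, and so are the $\lambda_i$.
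\item For $\rho/2\leq r\leq2R$, Eq.~(\ref{Lbound}) gives $|L|\leq L_0$. By (\ref{avg}),
\[
|\lambda_i|\leq\frac{5\varepsilon^2}{12}+\frac{1+4\varepsilon^2}{(1+\varepsilon)^5}=1-5\varepsilon+O(\varepsilon^2).
\]
\item For $r\geq2R$ the metric is Schwarzschild, and $|\lambda_i|\leq2M/r^3+3ML^2/r^5$. By (\ref{Lbound}) this is at most $\varepsilon^2/48+1/128$ for $r\leq4M$, and at most $5M/r^3$ for $r\geq4M$.
\end{itemize}
Hence $\cT\leq1$ for large $M$, which completes the proof of Result 4.

\section{Heuristic understanding of the new exponent}

The remark in this section is a motivation only, and none of the results above depends on it. Following \cite{LLS}, Ling and Wu \cite{LW} replace $G$ by $Ge^{-\alpha p^2}$, where $p$ is the momentum uncertainty of a probe. They estimate $p^2$ by the radial tidal field $2M/r^3$, which leads to $(x,n)=(1,3)$.

A typical captured probe has $L\sim M$. By (\ref{lam}), deep inside the horizon it feels the much larger field $3ML^2/r^5\sim M^3/r^5$. With this estimate for $p^2$, the same replacement with a mass-independent $\alpha$ gives the potential (\ref{example}), which lies exactly on the threshold $x=3n/5$.

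\section{Conclusion and Discussion}

We have constructed regular black holes whose curvature, as measured by every infalling observer of a given energy, is bounded independently of the mass. The bound covers the whole Riemann tensor and each of its derivatives, and it implies the usual bounds on scalar invariants. It holds with rotation, charge and a degenerate inner horizon. For the exponential potential, the exact condition is $x\geq3n/5$.

The price is a larger core. The geometry must depart from Schwarzschild at $r\sim M^{3/5}$, where the Kretschmann scalar is only of order $M^{-8/5}$. For a solar mass, the optimal radius of Result 4 is about $3\times10^{-12}$ m, whereas the Schwarzschild Kretschmann scalar becomes Planckian near $10^{-22}$ m. In spherical symmetry, a theory that corrects general relativity only where the scalar invariants are Planckian therefore cannot keep the tidal forces in large black holes sub-Planckian.

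Like those of \cite{LW,FLLJ}, our metrics are phenomenological. They are not derived from an action, and their effective stress tensor violates the null energy condition where the density rises from zero in the core. We have not proved stability under perturbations; a vanishing inner surface gravity removes only the exponential blueshift. The constants $c_j$ depend on $j$, and we do not claim that the power of $E$ in (\ref{main}) is optimal. The best constants for rotating black holes, and the extension of the bound to formation and evaporation, remain open.

\end{document}
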